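\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\sech}{\operatorname{sech}}
\newcommand{\re}{\operatorname{Re}}
\begin{document}
\begin{center}
{\bf\large Exact Compensation of Delayed-Response Optical Nonlinearities:\\}
{\bf\large Existence Threshold and Stability of Straight Spatial Solitons}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\begin{tabular}{lll}
&PACS. 42.65.Tg - & Optical solitons; nonlinear guided waves.\\
&PACS. 42.65.Jx - & Beam trapping, self-focusing and defocusing.\\
\end{tabular}

\begin{abstract}
A scanned light beam in a medium with a relaxing Kerr nonlinearity and a
thermal nonlinearity is studied without expanding in the relaxation time.
With heat conduction neglected, we prove that an exactly straight soliton
exists if and only if a single material constant $\kappa$ lies in $(0,1)$.
This is a case of a necessary and sufficient criterion for decreasing causal
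response functions. For log-concave solitons, the product of beam power and
scanning velocity is of order $\sqrt\kappa/(1-\kappa)^3$ throughout this
range. A closed-form soliton is found at $\kappa=1/6$. For small $\kappa$ the
log-concave soliton is unique and spectrally stable, and the known adiabatic
compensation condition is its leading-order approximation.
\end{abstract}

\noindent{\bf1. Introduction}
\medskip

Kerr relaxation and thermal defocusing bend a scanned beam in opposite
directions. Doktorov and Vlasov \cite{DV} expanded the Kerr response to first
order in the relaxation time and found, in the adiabatic approximation, a
scanning velocity at which the two deflections cancel. The same truncated
equation later appeared for pulses in gas-filled fibres, with Raman scattering
and photoionization as the competing effects \cite{S,SB}. There too,
first-order perturbation theory allows the net acceleration to vanish
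\cite{SB}. Accelerating profiles were studied perturbatively and numerically
in \cite{SB,F}. Simulations indicate that truncating a delayed response can
itself produce a spurious instability \cite{TB}. To our knowledge, it has not
been proved that a compensated soliton exists or is stable, nor is it known
which media admit one.

In this paper the relaxation law is kept exact. We determine the media in which
complete compensation is possible (Theorem~1), bound the compensating velocity
from both sides over the whole range (Theorem~2), and prove uniqueness and
spectral stability for weak heating (Theorem~3). The first two theorems involve
no small parameter.

The momentum balance used below is familiar from the theory of the soliton
self-frequency shift \cite{G}, and topological shooting is a classical method
\cite{BLP}. What makes shooting work for a nonlocal equation here is that the
force on a log-concave beam is monotone across the beam. The stability proof
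uses known facts about the unperturbed soliton \cite{K,W} and has to exclude a
bifurcation from the edge of the continuous spectrum, of the kind studied in
\cite{PKA,KS}.
\bigskip

\noindent{\bf2. Formulation of the problem}
\medskip

The model of \cite{DV} for the field $E$, the Kerr index change $\Delta n$ and
the temperature rise $T$ is
$$
\begin{gathered}
E_Z+\frac1{v_g}E_t+\frac{i}{2k}E_{XX}=-\frac{ik}{n_0}(\Delta n+n_TT)E,\\
\tau\Delta n_t+\Delta n=n_2|E|^2,\qquad T_t=\chi T_{XX}+\Gamma|E|^2 .
\end{gathered}\eqno(1)
$$
Here $v_g$ is the group velocity, $k$ the wave number, $n_0$ the linear index,
$n_2>0$ the Kerr constant, $\tau$ its relaxation time, $n_T$ the thermo-optic
coefficient, $\chi$ the thermal diffusivity and $\Gamma$ the heating
coefficient. For a beam scanned along $X$ with velocity $v$, put
$$
s=\frac{t-Z/v_g-X/v}{\tau},\qquad z=\frac{Z}{2kv^2\tau^2},\qquad
A=kv\tau\Big(\frac{n_2}{n_0}\Big)^{1/2}\bar E,\qquad \rho=|A|^2 .
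$$
Fields that are steady in the scanning frame obey
$$
iA_z+A_{ss}+VA=0,\quad V=2n-2\kappa m,\quad n_s+n=\rho,\quad
m_s-d\,m_{ss}=\rho,\eqno(2)
$$
where $n$ and $m$ are bounded and vanish at $s=-\infty$, ahead of the beam.
With $P=\int|E|^2dX$,
$$
\kappa=-\frac{n_T\Gamma\tau}{n_2},\qquad d=\frac{\chi}{v^2\tau},\qquad
N=\int\rho\,ds=\frac{k^2n_2\tau}{n_0}\,vP.\eqno(3)
$$
Thus $\kappa$ depends on the medium alone. As in \cite{DV}, we take $d=0$,
except in Theorem~3. The truncation made in \cite{DV} is $n\approx\rho-\rho_s$.
In the notation of that paper $\kappa=\alpha\beta/4$ and $N=2\alpha\eta$, so its
compensation condition $16\alpha\eta^2=5\beta$ reads
$$
N^2=5\kappa.\eqno(4)
$$

We shall prove existence for the more general response
$$
V=c\rho+\int_0^\infty R(\sigma)\rho(s-\sigma)\,d\sigma,\qquad
R(\sigma)=R_0-\int_0^\sigma\mu(\sigma')\,d\sigma'.\eqno(5)
$$
Here $c\ge0$, and $\mu$ is positive, continuous and integrable on $(0,\infty)$.
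We write $R_\infty=R(\infty)$. This class allows a prompt Kerr part and any
finite number of Kerr relaxation times. System (2) with $d=0$ is the case
$c=0$, $R=2(e^{-\sigma}-\kappa)$.

By a {\it soliton} we mean a solution $A=e^{i\omega z}\phi(s)$ with real
$\omega$ and $0\ne\phi\in H^2(\mathbb R)$, that is,
$$
\phi''+V\phi=\omega\phi.\eqno(6)
$$
Inclined straight channels follow by a Galilean transformation. We may take
$\phi$ real, because $\re\phi$ and $\operatorname{Im}\phi$ have zero Wronskian.
A soliton is {\it log-concave} if $\phi>0$ and $(\ln\phi)''<0$; it then has a
single hump. Below, $\|\cdot\|$ is the $L^2$ norm and $C$ denotes various
constants.
\bigskip

\noindent{\bf3. Results}
\medskip

\noindent{\it 3.1. The existence threshold}
\medskip

\noindent{\bf Theorem 1.} {\it Equations {\rm(5), (6)} have a soliton if and
only if $R_0>0>R_\infty$. In that case they have an exponentially localized
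log-concave soliton. In particular, {\rm(2)} with $d=0$ has a soliton if and
only if $0<\kappa<1$.}
\medskip

\noindent{\it Necessity.} Put $G=\phi'^2+(V-\omega)\phi^2$. Then
$$
G'=\rho V',\qquad
V'=c\rho'+R_0\rho-\int_0^\infty\mu(\sigma)\rho(s-\sigma)\,d\sigma.\eqno(7)
$$
Integrating up to $b\le\infty$ and writing
$B(\sigma)=\int_{-\infty}^b\rho(s)\rho(s-\sigma)\,ds$, we get
$$
G(b)=\frac c2\rho(b)^2+R_0B(0)-\int_0^\infty\mu B\,d\sigma.\eqno(8)
$$
For a soliton take $b=\infty$, where $G$ and $\rho$ vanish. We have
$0\le B(\sigma)<B(0)$ for $\sigma>0$, and $B>0$ near $0$. Hence
$0<R_0<\int\mu=R_0-R_\infty$, as claimed.
\medskip

For sufficiency we need two estimates. Where $\phi>0$, set $w=\phi'/\phi$ and
$g=V'/\rho$. Then
$$
w'=-\frac G\rho,\qquad G'=\rho^2g,\qquad
g=2cw+R_0-\int_0^\infty\mu(\sigma)\frac{\rho(s-\sigma)}{\rho(s)}\,d\sigma.
\eqno(9)
$$
Suppose that $\phi>0$ and $G>0$ on $(-\infty,b)$. Then $w$ decreases there, and
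$$
\frac{\partial}{\partial s}\frac{\rho(s-\sigma)}{\rho(s)}
=2\,\frac{\rho(s-\sigma)}{\rho(s)}\,[w(s-\sigma)-w(s)]>0 .
$$
So {\it $g$ is strictly decreasing on $(-\infty,b)$.}
\medskip

\noindent{\bf Lemma.} {\it Under these assumptions, if $M/2\le\rho\le M$ on an
interval of length $4l$ in $(-\infty,b]$, then}
$$
Ml^2J(l)\le40,\qquad J(l)=\int_0^l\sigma\mu(\sigma)\,d\sigma.\eqno(10)
$$

\noindent{\it Proof.} Write the interval as $[s_0,s_4]$, with $s_j=s_0+jl$.
Integrate $G'=\rho^2g$ over its first and last quarters. Since $g$ decreases
and $G(s_0),G(s_4)\ge0$,
$$
g(s_1)\le\frac{4G(s_1)}{M^2l},\qquad -g(s_3)\le\frac{4G(s_3)}{M^2l}.
$$
It follows that $-4G(s_3)/l\le G'\le4G(s_1)/l$ on $[s_1,s_3]$. So each of
$G(s_1)$, $G(s_3)$ is at most nine times the other. The smaller one, $G_*$, is
the minimum of $G$ on $[s_1,s_3]$, because $G'$ can change sign only from $+$
to $-$. Therefore $g(s_1)-g(s_3)\le40G_*/(M^2l)$.

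On the other hand, for $s\in[s_2,s_3]$ and $\sigma\le l$ we have
$w(s-\sigma)-w(s)\ge\sigma G_*/M$ and $\rho(s-\sigma)/\rho(s)\ge1/2$. Then (9)
gives $g(s_2)-g(s_3)\ge lG_*J(l)/M$. The two bounds imply (10). $\square$
\medskip

The second estimate uses log-concavity alone. Let $\rho$ be log-concave and
integrable on $(-\infty,b)$, with maximum $M=\rho(s_*)$. Let $4l$ be the length
of the interval where $\rho\ge M/2$. Concavity of $\ln\rho$ gives the first of
the following bounds, and the others follow by integration:
$$
\begin{gathered}
\rho\le2M\,2^{-|s-s_*|/4l},\qquad 2Ml\le\int_{-\infty}^b\rho\,ds\le24Ml,\\
B(0)\ge M^2l,\qquad B(\sigma)\le100M^2l\,2^{-\sigma/8l}.
\end{gathered}\eqno(11)
$$
For the last one, use $|y|+|y-\sigma|\ge(|y|+\sigma)/2$.
\medskip

\noindent{\it Sufficiency.} Let $R_0>0>R_\infty$. For $\omega=\lambda^2$,
$\lambda>0$, seek $\phi=e^{\lambda s}f$ with
$$
f(s)=1-\frac1{2\lambda}\int_{-\infty}^s
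\big(1-e^{-2\lambda(s-s')}\big)V(s')f(s')\,ds'.
$$
For bounded $f$ we have $V=O(e^{2\lambda s})$, so the right side is a
contraction on a far left half-line. This is a Volterra equation. Its solution
is unique, continues as long as it stays bounded, and depends continuously on
$\lambda$ together with its derivative. As $s\to-\infty$, locally uniformly in
$\lambda$,
$$
w\to\lambda,\qquad
g\to g_0(\lambda)=2c\lambda+R_0-\int_0^\infty\mu\,e^{-2\lambda\sigma}d\sigma .
$$
The function $g_0$ increases strictly from $R_\infty<0$ to positive values. Let
$\lambda_0$ be its zero.

For $\lambda>\lambda_0$ both $\phi$ and $G$ are positive near $-\infty$. Let
$b\le\infty$ be the first zero of $\phi G$. Before $b$ we have $w<\lambda$, so
$\phi\le e^{\lambda s}$ and there is no blow-up. If $b$ is finite, one of two
cases occurs.

(a) $\phi(b)=0$. Then $\phi'(b)\ne0$, and so $G(b)>0$.

(b) $\phi(b)>0$ and $G(b)=0$. Then $\int_{-\infty}^b\rho^2g=0$ with $g$ strictly
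decreasing, and so $G'(b)<0$.

\noindent In each case exactly one factor of $\phi G$ vanishes, and its zero is
simple. The corresponding sets $\Lambda_a,\Lambda_b\subset(\lambda_0,\infty)$
are therefore open and disjoint.

{\it The set $\Lambda_b$ is nonempty.} At $\lambda=\lambda_0$ the solution is
$\phi=e^{\lambda_0s}$, with $V\equiv0$. Fix $l$ with $e^{8\lambda_0l}<2$. Choose
an interval of length $4l$ so far to the right that $l^2J(l)\max\rho>40$ on it.
For $\lambda$ slightly above $\lambda_0$, the solution stays positive up to the
end of this interval. On the interval it still satisfies
$\max\rho<2\min\rho$ and $l^2J(l)\max\rho>40$. By the Lemma, $G$ must vanish
before the end of the interval, so $\lambda\in\Lambda_b$.

{\it The set $\Lambda_b$ is bounded.} Let $\lambda\in\Lambda_b$ and take $M,l$
as in (11). From (8) and (11),
$$
R_0\le100\int_0^\infty\mu(\sigma)\,2^{-\sigma/8l}d\sigma .
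$$
The right side tends to zero with $l$, so $l\ge l_0>0$ with $l_0$ independent
of $\lambda$. The Lemma now bounds $M$ independently of $\lambda$. Since
$R_\infty<0$, the positive part $R_+$ of $R$ is integrable, and
$V\le M(c+\int R_+)\le V_1$ on $(-\infty,b)$ with $V_1$ independent of
$\lambda$. If $\lambda^2>V_1$, then $w'=\lambda^2-V-w^2<0$ and
$w(-\infty)=\lambda$ force $w>(\lambda^2-V_1)^{1/2}$ on $(-\infty,b)$. But
$\rho$ changes by at most a factor $2$ on an interval of length $4l_0$. Thus
$8l_0(\lambda^2-V_1)^{1/2}\le\ln2$.

Now take $\lambda=\sup\Lambda_b$. It belongs to neither open set, so $b=\infty$
and $\phi$ is positive and log-concave on $\mathbb R$. Suppose that $w>0$
everywhere. Then $\rho$ increases, by at most a factor $2$ on each interval of
length $\ln2/(2\lambda)$, and the Lemma shows that $\rho$ is bounded. Hence
$\rho$ has a positive limit, $w\to0$, and $g\to R_\infty<0$ as $s\to\infty$.
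This gives $G\to-\infty$, a contradiction. So the strictly decreasing function
$w$ becomes negative, and $\phi$ decays exponentially at both ends. Since $V$
is then bounded, $\phi\in H^2$. $\square$
\bigskip

\noindent{\it 3.2. The compensation law}
\medskip

\noindent{\bf Theorem 2.} {\it There is an absolute constant $C$ such that, for
$d=0$ and all $0<\kappa<1$, every log-concave soliton of {\rm(2)} satisfies
$$
\frac16\,\frac{\sqrt\kappa}{(1-\kappa)^3}<N\le
C\,\frac{\sqrt\kappa}{(1-\kappa)^3}.\eqno(12)
$$
The lower bound holds for every soliton.}
\medskip

\noindent{\it Proof.} First, $\omega\ge0$. Otherwise $G\ge|\omega|\rho/2$ near
$-\infty$, so $|G'|\le C|V'|G$ there. Since $V'\in L^1$ and $G(-\infty)=0$,
Gronwall's inequality would give $\phi\equiv0$.

Put $Q=\|\rho\|^2$, $K=\|\phi'\|^2$ and $M=\max\rho$. Equation (8) with
$b=\infty$ says that $\int n\rho=(1-\kappa)Q$. Substitute $\rho=n+n'$, and also
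integrate (6) against $\phi$, using $\int m\rho=N^2/2$. This yields
$$
\|n\|^2=(1-\kappa)Q,\qquad\|n'\|^2=\kappa Q,\qquad
K+\omega N+\kappa N^2=2(1-\kappa)Q.\eqno(13)
$$
Since $n\le m$, we have $N^2\ge2(1-\kappa)Q$. The last identity in (13) then
gives $K\le2(1-\kappa)^2Q$. It also gives $\kappa N^2<2(1-\kappa)Q$.

Next, $\|n'\|^2\le\|n\|\,\|n''\|$ implies
$\|\rho'\|^2=\|n'\|^2+\|n''\|^2\ge\kappa Q/(1-\kappa)$. Combine these facts with
the elementary bounds $M^2\le NK$, $Q\le MN$ and $\|\rho'\|^2\le4MK$:
$$
M\le2(1-\kappa)^2N^2,\qquad M>\frac{\kappa N}{2(1-\kappa)},\qquad
M\ge\frac{\kappa}{8(1-\kappa)^3}.\eqno(14)
$$
Comparing the first inequality with each of the other two, we obtain
$$
N\ge\frac{\sqrt\kappa}{4(1-\kappa)^3}
\max\big(\sqrt\kappa,\sqrt{1-\kappa}\,\big),
$$
which proves the lower bound.

For the upper bound, note that $\|n\|^2\le N\max n$ and
$(\max n)^2\le\|n\|\,\|n'\|$. With (13) these give
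$N^2/Q\ge(1-\kappa)^{3/2}\kappa^{-1/2}$. Together with $N^2/Q\ge2(1-\kappa)$ and
(11), this shows that
$$
576\,l\ge\frac{N^2}Q\ge\frac{1-\kappa}{2\sqrt\kappa}.
$$
For $\mu=2e^{-\sigma}$ we have $J(l)=2[1-(1+l)e^{-l}]\ge l^2/(1+l)^2$. By (10)
and (11), $N\le24Ml\le960\,l^{-1}(1+l^{-1})^2$, and (12) follows. $\square$
\medskip

At $\kappa=1/6$ there is a log-concave soliton in closed form:
$$
A=\frac34\,e^{iz/4}\,e^{-s/4}\sech^{3/2}\frac s2,\qquad N=\frac94.\eqno(15)
$$
To check it, put $y=(1+e^{-s})^{-1}$, so that $y'=y(1-y)$. Then
$$
\rho=\tfrac92y(1-y)^2,\qquad n=\tfrac94y(1-y),\qquad
m=\tfrac92y-\tfrac94y^2,\qquad w=\tfrac12(1-3y).
$$
Hence $V=2n-m/3=3y-\frac{15}4y^2$, while
$\phi''/\phi=w'+w^2=\frac14-3y+\frac{15}4y^2$.
\bigskip

\noindent{\it 3.3. Uniqueness and stability}
\medskip

The spectrum of a soliton is that of the operator on $L^2\times L^2$, with
spectral parameter $\zeta$, obtained by linearizing (2) with
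$A=e^{i\omega z}(\phi+\psi_1e^{-i\zeta z}+\bar\psi_2e^{i\bar\zeta z})$.
\medskip

\noindent{\bf Theorem 3.} {\it For each $d\ge0$ there is $\kappa_0>0$ such that,
for $0<\kappa<\kappa_0$, system {\rm(2)} has a soliton with
$N=\sqrt{5\kappa}\,(1+O(\kappa))$ whose spectrum is
$$
\{0\}\cup(-\infty,-\omega]\cup[\omega,\infty).
$$
Thus it has neither growing modes nor internal modes in the gap. For $d=0$ it
is, up to translation, the only log-concave soliton.}
\medskip

\noindent{\it Proof.} Put $\epsilon=N/2$, $x=\epsilon s$, $\phi=\epsilon u(x)$,
$\omega=\epsilon^2\Omega$ and $\kappa=\epsilon\delta$. Write
$D_\epsilon=(1+\epsilon\partial_x)^{-1}$ and
$$
\mathcal Rf=2D_\epsilon f
-2\delta\Big(\int_{-\infty}^xf\,dx'+\epsilon d\,D_{-\epsilon d}f\Big).
$$
The operator $D_\epsilon$ is a convolution with a one-sided exponential
probability density of width $|\epsilon|$. After fixing the translation, the
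problem is
$$
u''-\Omega u+u\,\mathcal Ru^2=0,\qquad\|u\|^2=2,\qquad u'(0)=0.\eqno(16)
$$
With $\mathcal H=-\partial_x^2+\Omega-\mathcal Ru^2$ and $\zeta$ measured in
units of $\epsilon^2$, the eigenvalue problem is
$$
(\mathcal H-\zeta)\psi_1=(\mathcal H+\zeta)\psi_2
=u\,\mathcal R[u(\psi_1+\psi_2)].\eqno(17)
$$
We write it as $\mathcal A_\epsilon\psi=\zeta\psi$.

Let $u_0=\sech x$ and $\theta=\tanh x$. We use two known facts \cite{W}. The
kernel of $\mathcal L=-\partial_x^2+1-6u_0^2$ is spanned by $u_0'$. The operator
$\mathcal A_0$, which corresponds to $u=u_0$, $\Omega=1$, $\epsilon=\delta=0$,
has a four-dimensional generalized kernel.
\medskip

{\it Step 1: the branch.} The left sides of (16) define a map
$H^2\times\mathbb R^3\to L^2\times\mathbb R^2$ of $(u,\Omega,\delta,\epsilon)$.
It has a locally Lipschitz derivative, because
$\partial_\epsilon^2D_\epsilon=2\partial_x^2D_\epsilon^3$ is uniformly bounded
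from $H^2$ to $L^2$. At $(u_0,1,0,0)$ its derivative in the first three
variables is
$$
(h,\Omega_1,\delta_1)\mapsto\Big(-\mathcal Lh-\Omega_1u_0
-2\delta_1(1+\theta)u_0,\ \ 2\!\int\! u_0h,\ \ h'(0)\Big).
$$
This operator is Fredholm of index zero. Suppose that the image vanishes.
Pairing the first component with $u_0'$ gives $\delta_1=0$. Since
$\mathcal L(xu_0)'=-2u_0$, we then have $h=\frac12\Omega_1(xu_0)'+a\,u_0'$. The
remaining components give $\Omega_1=a=0$. The implicit function theorem
therefore provides a locally unique $C^{1,1}$ branch
$(u,\Omega,\delta)(\epsilon)$.

Multiplying (16) by $u'$ and integrating gives
$$
\epsilon\,\|D_\epsilon(u^2)'\|^2=\delta\,\|D_{-\epsilon d}\,u^2\|^2.\eqno(18)
$$
We may omit the two operators $D$ with relative error $O(\epsilon^2)$, since
$\|f\|^2-\|D_\epsilon f\|^2=\epsilon^2\|D_\epsilon f'\|^2$. Problem (16) is
invariant under
$$
(u(x),\Omega,\delta,\epsilon)\mapsto(u(-x),\Omega+4\delta,-\delta,-\epsilon).
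$$
So $\|(u^2)'\|^2/\|u^2\|^2$ is an even $C^{1,1}$ function of $\epsilon$, equal
to $4/5$ at $\epsilon=0$. Thus $\delta=\frac45\epsilon+O(\epsilon^3)$. It
follows that $\kappa=\epsilon\delta(\epsilon)$ is strictly increasing for small
$\epsilon>0$, and that $N=\sqrt{5\kappa}\,(1+O(\kappa))$.
\medskip

{\it Step 2: uniqueness for $d=0$.} Take any sequence of log-concave solitons
with $\kappa\to0$, each with its maximum at the origin. By (12) and (14), both
$\epsilon^2$ and $M$ are comparable to $\kappa$. In particular
$\epsilon,\delta\to0$. By (13), $0\le\omega\le2M$, so $\Omega$ is bounded. By
(11), $l\le C/\epsilon$, so the functions $u$ have a common exponential
majorant. By (16), so do $u''$ and $u'$.

A subsequence therefore converges in $H^1$, and then in $H^2$ by (16). The limit
is a nonnegative solution of (16) with $\epsilon=\delta=0$, which can only be
$(u,\Omega)=(u_0,1)$. Hence, for small $\kappa$, every log-concave soliton lies
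on the branch of Step~1. That branch has one point for each such $\kappa$, and
this point is log-concave by Theorem~1.
\medskip

{\it Step 3: the spectrum near zero.} The operator $\mathcal A_\epsilon$ is a
relatively compact perturbation of the self-adjoint operator
$\operatorname{diag}(\mathcal H,-\mathcal H)$. Its essential spectrum is
$(-\infty,-\Omega]\cup[\Omega,\infty)$, and the rest of its spectrum consists of
isolated eigenvalues. These are symmetric under $\zeta\to-\zeta$, as one sees by
exchanging $\psi_1$ and $\psi_2$.

We have $\mathcal A_\epsilon-\mathcal A_0=O(\epsilon)$ as an operator from $H^2$
to $L^2$. By continuity of the Riesz projection, a fixed small disc about $0$
contains eigenvalues of total algebraic multiplicity four. Direct calculation
gives
$$
\mathcal A_\epsilon(u,-u)=\mathcal A_\epsilon(u',u')=0,\qquad
\mathcal A_\epsilon(xu,-xu)=-2(u',u'),
$$
where $xu\in H^2$ by the decay shown in Step~4. So at least three of the four
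eigenvalues are zero. Nonzero ones come in pairs, so the fourth is zero too.
\medskip

{\it Step 4: other eigenvalues can only approach $\pm1$.} Suppose that, along a
sequence $\epsilon\downarrow0$, there are eigenvalues $\zeta\ne0$ outside the
essential spectrum. We may assume that $\re\zeta\ge0$ and
$\sup_{x,j}|\psi_j(x)|=1$. All constants below are uniform along the sequence.

Outside a fixed interval $\Omega-\mathcal Ru^2\ge1/4$, so the maximum principle
gives $|u|\le Ce^{-|x|/2}$. Hence $\mathcal Ru^2$ equals $O(e^{-|x|})$ for
$x<0$ and $-4\delta+O(e^{-x})$ for $x>0$. Define $p_\pm,q_\pm$, with positive
real parts, by
$$
p_-^2=\Omega-\zeta,\quad q_-^2=\Omega+\zeta,\quad
p_+^2=p_-^2+4\delta,\quad q_+^2=q_-^2+4\delta .
$$
Then (17) gives, for $\pm x>0$,
$$
-\psi_1''+p_\pm^2\psi_1=O(e^{-|x|/2}),\qquad
-\psi_2''+q_\pm^2\psi_2=O(e^{-|x|/2}).\eqno(19)
$$
The numbers $p_\pm^2$ have equal imaginary parts, so $p_\pm$ lie in the same
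quadrant. Consequently
$$
|p_++p_-|\ge\max|p_\pm|,\qquad|p_+-p_-|\le|p_++p_-|,\eqno(20)
$$
and likewise for $q_\pm$.

For $x,x'>0$ the Green function of the first equation in (19) is
$$
\frac1{2p_+}\Big[e^{-p_+|x-x'|}+\frac{p_+-p_-}{p_++p_-}\,e^{-p_+(x+x')}\Big].
$$
It is analogous for $x,x'<0$, and equals $e^{-p_+x+p_-x'}/(p_++p_-)$ for
$x'<0<x$. By (20) its modulus is at most $1/\min|p_\pm|$. The same holds with
$q_\pm$. If $|\zeta|\to\infty$, this would force $\sup|\psi_j|\to0$. So $\zeta$
is bounded, and hence so are $\psi''$ and $\psi'$.

Integrating (19) from $\pm\infty$ gives
$$
|\psi_1'\pm p_\pm\psi_1|+|\psi_2'\pm q_\pm\psi_2|\le Ce^{-|x|/2},
\qquad\pm x\ge0.\eqno(21)
$$
One more integration gives
$$
|\psi_1(\pm x)-e^{-p_\pm(x-x_1)}\psi_1(\pm x_1)|\le Ce^{-x_1/2},
\qquad x\ge x_1\ge0,\eqno(22)
$$
and similarly for $\psi_2$. Therefore $\max_j|\psi_j|$ reaches $1/2$ in a fixed
bounded interval.

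Pass to a subsequence along which $\zeta\to\zeta_0$ and $\psi$ converges in
$C^1_{\rm loc}$. Step~3 gives $\zeta_0\ne0$. By (20),
$|p_+-p_-|^2\le4\delta$, so we may assume that $p_\pm\to p$, and likewise
$q_\pm\to q$. Here $p^2=1-\zeta_0$, $q^2=1+\zeta_0$ and $\re q\ge\re p\ge0$. The
limit $\Psi$ is nonzero and bounded, satisfies (21) with $p,q$, and solves
$$
-\Psi_1''+p^2\Psi_1=u_0^2(4\Psi_1+2\Psi_2),\qquad
-\Psi_2''+q^2\Psi_2=u_0^2(2\Psi_1+4\Psi_2).\eqno(23)
$$
This system has the solutions $Y_{\pm p}$ and $\tilde Y_{\pm q}$ \cite{K}, as
substitution confirms, where
$$
Y_p=e^{px}\big((p-\theta)^2,\,-u_0^2\big),\qquad
\tilde Y_q=e^{qx}\big(-u_0^2,\,(q-\theta)^2\big).
$$

Suppose that $\zeta_0\ne1$, so that $p\ne0,1$ and $q\ne1$. Let
$\Psi=a_1Y_p+a_2Y_{-p}+a_3\tilde Y_q+a_4\tilde Y_{-q}$ be bounded and satisfy
(21). As $x\to+\infty$ we have $e^{-qx}\Psi_2\to a_3(q-1)^2$, so $a_3=0$. Then
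$e^{-px}(\Psi_1'+p\Psi_1)\to2p(p-1)^2a_1$, so $a_1=0$. The limit
$x\to-\infty$ gives $a_2=a_4=0$ in the same way. This shows both that the four
solutions form a basis and that $\Psi=0$, which is impossible.

Hence $\zeta_0=1$. A basis now consists of $Y_0$, the linearly growing solution
$\partial_pY_p|_{p=0}$, and $\tilde Y_{\pm\sqrt2}$. Since $\Psi$ is bounded,
$\Psi=aY_0=a(\theta^2,-u_0^2)$ with $a\ne0$.
\medskip

{\it Step 5: no eigenvalue approaches $1$.} Put $\nu=\epsilon+|\zeta-1|\to0$ and
$L=\nu^{-1/4}$. By Step~1 and the bound
$\sup|D_\epsilon f-f|\le\epsilon\sup|f'|$, the function $\psi$ satisfies (23)
with $\zeta_0=1$ up to an error that is $O(\nu)$ uniformly in $x$. This system
is symmetric. Green's identity with $Y_0$ on $[-L,L]$ therefore gives
$$
\psi_1'(L)-\psi_1'(-L)=O(\nu L)+O(e^{-2L})=O(\nu^{3/4}).
$$
Since $|p_\pm|\le C\sqrt\nu$, we have $p_\pm L\to0$. Apply (22) with $x=L$ and
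fixed $x_1$, and then let $x_1\to\infty$. This shows that $\psi_1(\pm L)\to a$.
Now (21) and (20) give
$$
(|a|-o(1))\max|p_\pm|\le|p_+\psi_1(L)+p_-\psi_1(-L)|=O(\nu^{3/4}).
$$
However, $p_+^2-p_-^2=4\delta\ge3\epsilon$ and $|\zeta-1|\le|p_-|^2+C\epsilon$.
These imply $\max|p_\pm|\ge\sqrt\nu/C$, a contradiction. So for small
$\epsilon$ there is no nonzero eigenvalue outside the essential spectrum.
$\square$
\bigskip

\noindent{\bf4. Discussion}
\medskip

In physical terms, complete compensation in a thermally defocusing medium
without heat conduction is possible precisely when
$$
|n_T|\,\Gamma\,\tau<n_2.\eqno(24)
$$
The thermal index change accumulated during one relaxation time must be smaller
than the steady Kerr change. If (24) holds, then by (3) a beam of any power $P$
has a straight soliton form at a velocity
$$
v=\frac{n_0}{k^2n_2\tau P}\,N,
$$
with $N$ obeying (12). If (24) fails, no power, velocity or profile gives one.

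The adiabatic condition (4) is thus correct as $\kappa\to0$, with relative error
$O(\kappa)$. For the exact soliton (15) it already underestimates the velocity,
at given power, by a factor of about $2.5$. It misses the divergence
$(1-\kappa)^{-3}$, and for $\kappa\ge1$ it predicts a compensation that does not
exist. The material parameters quoted in \cite{DV} give $\Gamma\sim10^{-2}$ in
CGS units and $\kappa\sim10^{-6}\ldots10^{-3}$. With the other constants
unchanged, the threshold is reached at $\tau\sim10^{-8}\ldots10^{-6}$~s.

The heat left behind the beam also plays a part in its stability. A
perturbation of size $\epsilon$ can in general turn the edge resonance $Y_0$
into an eigenvalue whose eigenfunction decays at a rate $O(\epsilon)$
\cite{PKA,KS}. Here the thermal wake makes the index different on the two sides
of the beam. This forces a decay exponent of modulus at least of order
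$\sqrt\epsilon$ on one side, which the perturbation is too weak to supply.

Some questions remain open. Uniqueness and stability are proved only for small
$\kappa$, and we have not computed $\kappa_0$ or optimized the constants in
(12). The stability is spectral and does not exclude the slow bending of a beam
whose power is detuned from the compensating value. Heat conduction is included
only in Theorem~3, and attenuation of the beam is neglected throughout, as it is
in (1).

\end{document}
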